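\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\dv}{\operatorname{\mathbf{dim}}}
\newcommand{\eu}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Flat linear degenerations]{Flat linear degenerations: all Dynkin quivers and all dimension vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linear degenerations of partial flag varieties are the fibers of a universal quiver Grassmannian of equi-oriented type $A$. Cerulli Irelli, Fang, Feigin, Fourier and Reineke described the flat locus of this family by rank inequalities. We determine the flat locus for every Dynkin quiver and every pair of dimension vectors. It is cut out by explicit upper bounds on dimensions of homomorphism spaces, at most one for each positive root. The same roots, with different bounds, cut out the flat irreducible locus.
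\end{abstract}
\maketitle

\section{Introduction}

A variety realized as a quiver Grassmannian comes with a family of degenerations, obtained by varying the linear maps of the representation. The purpose of this paper is to decide, for Dynkin quivers, which of these degenerations are flat.

Let $Q$ be a Dynkin quiver, not necessarily connected, and let $d=e+f$ be a sum of dimension vectors. Let $R_d$ be the space of complex representations of dimension vector $d$. The universal quiver Grassmannian $\pi:\cG\to R_d$ has fiber $\Gr_e(M)$ over $M$. We write $E_a$ for the rigid representation of dimension vector $a$, and put
\[
X=E_e,\qquad Y=E_f,\qquad [M,K]=\dim\Hom(M,K),\qquad [M,K]^1=\dim\operatorname{Ext}^1(M,K).
\]
We assume throughout that
\begin{equation}\label{standing}
d_i>0\ \text{ for all vertices } i,\qquad [X,Y]^1=0 .
\end{equation}
Nothing is lost by this. The first condition is achieved by deleting vertices. The second says that $\pi$ is surjective, and if it fails then $\pi$ is flat at no point of $\cG$. The flat locus $U_{flat}$ consists of those $M$ for which $\dim\Gr_e(M)$ equals the value $\eu{e,f}$ of the Euler form. The flat irreducible locus $U_{flat,irr}$ consists of those $M\in U_{flat}$ for which $\Gr_e(M)$ is irreducible.

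Suppose that $Q$ is equi-oriented of type $A$, that $d$ is constant and that $e$ is increasing. Then the general fiber is a partial flag variety, and both loci are described in \cite[Theorem A]{CFFFR2}, following the case of complete flags in \cite{CFFFR1}. Later work concerns the \emph{principal} case, in which $X$ is projective and $Y$ is injective. There Cerulli Irelli, Feigin and Reineke \cite{CFR2} proved that $U_{flat,irr}$ is the set of representations degenerating to $X\oplus Y$, provided $e$ and $f$ have full support. They ask for a description of $U_{flat}$. Fedotov and Feigin \cite{FF} conjectured that in certain principal cases it is given by $[U,M]\le[U,Y]+1$ for all non-projective indecomposables $U$. An earlier numerical criterion for non-emptiness, and a sufficient one for irreducibility, are due to Kerkmann and Reineke \cite{KR}.

We make no assumption beyond \eqref{standing}. For a non-projective indecomposable $U$, let $u$ and $\tau u$ be the dimension vectors of $U$ and of its Auslander--Reiten translate $\tau U$. Put
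\[
X_U=E_{e-u},\qquad Y_U=E_{f-\tau u}
\]
whenever the respective subscript is non-negative. We call $U$ \emph{admissible} if
\[
u\le e,\qquad \tau u\le f,\qquad [X_U,Y]^1=0=[X,Y_U]^1 .
\]
Our main result is the following.

\begin{thma}
A representation $M\in R_d$ lies in $U_{flat}$ if and only if
\[
[U,M]\le [U,X_U\oplus Y_U]\qquad\text{for all admissible }U.
\]
\end{thma}

Both the admissible roots and the bounds can be computed from $e$, $f$ and the Euler form, by \eqref{scho} below. In the principal case admissibility just means $u\le e$ and $\tau u\le f$, and the theorem answers the question of \cite{CFR2}. When $X_U$ is also projective and $Y_U$ injective, the bound is the number $[U,Y]+1$ proposed in \cite{FF}.

The same roots govern irreducibility.

\begin{thmb}
A representation $M\in R_d$ lies in $U_{flat,irr}$ if and only if
\[
[U,M]\le [U,X\oplus Y]\qquad\text{for all admissible }U.
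\]
\end{thmb}

For the quiver $1\to2\to\dots\to n$ these are rank conditions. Let $r_{i,j}$ be the rank of $M_i\to M_j$, and let $U_{i,j}$ be the indecomposable supported on $[i,j]$.

\begin{thmc}
For the equi-oriented quiver of type $A_n$, the loci $U_{flat}$ and $U_{flat,irr}$ are defined, respectively, by
\begin{align*}
r_{i,j}&\ge \min(e_i,\dots,e_{j-1},e_j+1)+\min(f_i+1,f_{i+1},\dots,f_j)-1,\\
r_{i,j}&\ge \min(e_i,\dots,e_j)+\min(f_i,\dots,f_j),
\end{align*}
where $i<j$ runs through the pairs for which $U_{i,j-1}$ is admissible.
\end{thmc}

If $d=(N,\dots,N)$ and $1\le e_1\le\dots\le e_n<N$, then all pairs occur, and the bounds are $N-1-e_j+e_i$ and $N-e_j+e_i$. These are the bounds of \cite[Theorem A]{CFFFR2}.

Section \ref{methods} collects facts on representations and proves a local dimension estimate. Section \ref{adm} shows how to modify an indecomposable which is not admissible. Theorems A, B and C are proved in Sections \ref{secA}, \ref{secB} and \ref{secC}. The last section also shows that neither admissibility nor the Dynkin hypothesis can be dropped.

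\section{Tools from quiver representation theory}\label{methods}

\subsection{Representations of Dynkin quivers}
Inside the Euler form we write a representation in place of its dimension vector, so $\eu{M,K}=[M,K]-[M,K]^1$. We use the following facts, the first two (see \cite{ASS}) often without comment.

\smallskip\noindent
(R1) If $V\subset M$ and $W$ is a quotient of $K$, then $[V,W]^1\le[M,K]^1$. We have $[M,K]^1=[K,\tau M]=[\tau^{-1}K,M]$. The functor $\tau$ is left exact and $\tau^{-1}$ is right exact. Let $U$ be indecomposable and non-projective. Then $\eu{a,\tau u}=-\eu{u,a}$ for all $a$. A subrepresentation $D\subset\tau U$ has no injective summand, and the induced map $\tau^{-1}D\to U$ has projective kernel.

\smallskip\noindent
(R2) Indecomposables are rigid and have only scalar endomorphisms. They can be totally ordered so that $[U,V]\ne0$ implies $U\preceq V$ and $[U,V]^1\neq0$ implies $V\prec U$. Since the Tits form is positive definite, non-isomorphic indecomposables satisfy
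\begin{equation}\label{dynkin}
|\eu{U,V}+\eu{V,U}|\le1 .
\end{equation}

\smallskip\noindent
(R3) On $R_a\times R_b$ the functions $[\,,\,]$ and $[\,,\,]^1$ are minimal at $(E_a,E_b)$. Put $\ext(a,b)=[E_a,E_b]^1$. By Schofield \cite[Theorems 3.3 and 5.4]{S2}, $\ext(a,b)=0$ if and only if $E_{a+b}$ has a subrepresentation of dimension vector $a$, if and only if every point of $R_{a+b}$ has one. Moreover,
\begin{equation}\label{scho}
\ext(a,b)=\max_{V\subset E_a}\bigl(-\eu{V,b}\bigr)=\max_{E_b\twoheadrightarrow W}\bigl(-\eu{a,W}\bigr).
\end{equation}
Hence $[E_a,E_b]$ is the maximum of $\eu{F,b}$ over the quotients $F$ of $E_a$.

\smallskip\noindent
(R4) For an indecomposable $U$, let $U^\perp$ consist of all $R$ with $[U,R]=[U,R]^1=0$, and define ${}^\perp U$ dually. These are exact abelian subcategories, each equivalent to the category of representations of an acyclic quiver \cite{GL,S1}.

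\smallskip
For a non-projective indecomposable $U$, let $A_U(M)$ be the intersection of the kernels of all maps $M\to\tau U$. The quotient $D=M/A_U(M)$ embeds into a power of $\tau U$, so $[U,D]=0$. Also $[U,D]^1=[D,\tau U]=[U,M]^1$. Therefore
\begin{equation}\label{reject}
[U,A_U(M)]=[U,M],\qquad [U,A_U(M)]^1=0 .
\end{equation}

\emph{Duality} means replacing $(Q,e,f,M,U)$ by $(Q^{op},f,e,M^*,(\tau U)^*)$. It preserves quiver Grassmannians and admissibility. For $Z=X\oplus Y$ and for $Z=X_U\oplus Y_U$ we have $\eu{U,Z}=\eu{U,M}$, so
\[
[U,M]\le[U,Z]\iff[U,M]^1\le[U,Z]^1\iff[M,\tau U]\le[Z,\tau U].
\]
Thus duality also preserves the inequalities of Theorems A and B.

\subsection{Dimension estimates for quiver Grassmannians}
Let $\mathcal N_i$ and $\cL_i$ be the universal sub- and quotient bundles on $\prod_i\Gr_{e_i}(\mathbb C^{d_i})$. The scheme $\Gr_e(M)$ is the zero scheme of a section of $\bigoplus_{i\to j}\mathcal N_i^*\otimes\cL_j$, so its components have dimension at least $\eu{e,f}$. The total space $\cG$ is smooth of dimension $\dim R_d+\eu{e,f}$, and $\pi$ is proper. Hence $U_{flat}$ is open, and it is the locus over which $\pi$ is flat.

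For $N\in\Gr_e(M)$ and any representation $T$ put
\begin{align*}
\delta(T)&=[T,M]-\eu{T,f}=[T,M]^1+\eu{T,e},\\
\rho(T)&=\delta(T)-[T,N]=[T,M]^1-[T,N]^1 .
\end{align*}
By \cite[Section 2]{CFR1}, the tangent space at $N$ is $\Hom(N,M/N)$, and the points isomorphic to $N$ form an irreducible locally closed stratum of dimension
\begin{equation}\label{stratum}
[N,M]-[N,N]=\eu{e,f}+\rho(N).
\end{equation}
There are finitely many strata. The function $\delta$ is subadditive on short exact sequences. The space $\Hom(T,M)/\Hom(T,N)$ embeds naturally into $\Hom(T,M/N)$ and has dimension $\rho(T)+\eu{T,f}$. So an exact sequence $0\to S\to E\to U^m\to0$ gives
\begin{equation}\label{mono}
\rho(E)\ge m\rho(U)-\eu{S,f}.
\end{equation}

\begin{lemma}\label{vanish}
If $M\in U_{flat}$ and $N\in\Gr_e(M)$, then $[X,M/N]^1=0=[N,Y]^1$.
\end{lemma}
\begin{proof}
Write $M$ in block triangular form and replace the block $N$ by a general one. This gives $M'\in U_{flat}$ with a subrepresentation $X$ and quotient $M/N$. By \eqref{stratum}, $[X,M']^1=0$, so $[X,M/N]^1=0$. The second equality is dual.
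\end{proof}

Let $\gamma$ be the Chern class of degree $\eu{e,f}$ of $\sum_ie_i[\cL_i]-\sum_{i\to j}e_i[\cL_j]$. The next lemma adapts the description of the diagonal of a quiver Grassmannian in \cite{CEFR}.

\begin{lemma}\label{degree}
Let $M\in U_{flat}$.
\begin{itemize}
\item[a)] Let $N\in\Gr_e(M)$ satisfy $[N,M/N']^1=0$ for all $N'\in\Gr_e(M)$. Then $N$ lies on a unique component. The class $\gamma$ has degree $1$ on it and degree $0$ on the others.
\item[b)] If $\Gr_e(M)$ is irreducible, it is reduced.
\end{itemize}
\end{lemma}
\begin{proof}
a) The point $N$ is smooth, as its tangent space has dimension $\eu{e,f}$. The spaces $\Hom(N,M/N')$ form a vector bundle of rank $\eu{e,f}$ with top Chern class $\gamma$. The inclusion $N\subset M$ gives a section whose zero scheme is the reduced point $N$.

b) The class of the cycle $[\Gr_e(M)]$ in the product of Grassmannians is the top Chern class of a fixed bundle, so it is the same for all $M\in U_{flat}$. For $M=E_d$ every point satisfies the hypothesis of a), so $\gamma$ has degree $1$ on this cycle. An irreducible flat fiber therefore has multiplicity one. Being a local complete intersection, it is reduced.
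\end{proof}

The following estimate is the geometric source of our inequalities. It does not use \eqref{standing}.

\begin{proposition}\label{local}
Let $T$ be a non-projective indecomposable of dimension vector $t$, and let $N\in\Gr_e(M)$. Let $C_0,C,A$ be subrepresentations of $M$ with
\[
C_0\subset N\cap C,\qquad N+C\subset A,\qquad \dv M/A=\tau t,\qquad \dv C_0=t-p,
\]
where $p$ is the dimension vector of a projective. Put $\kappa=\eu{t,\dv C-f}$. If $\Gr_e(M)$ has dimension $\eu{e,f}$ at $N$, then $\kappa\le1$. If in addition its local ring at $N$ is a domain, then $\kappa\le0$.
\end{proposition}
\begin{proof}
Let $R_C\subset R_d$ be the linear space of representations preserving the graded subspace $C$. Put $\cG_C=\pi^{-1}(R_C)$ and $\nu=\dim R_C+\eu{e,f}$. Stratify the pairs $(M',N')\in\cG_C$ by
\[
a=\dv(N'\cap C),\qquad b=\dv M'/(N'+C).
\]
Note that $a-b=\dv C-f$. The graded subspaces $N'$ with given $a,b$ form an orbit of the stabilizer of $C$, of codimension $\sum_ia_ib_i$. The image of
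\begin{equation}\label{linear}
R_C\longrightarrow\bigoplus_{i\to j}\Hom_{\mathbb C}(N'_i,M_j/N'_j)
\end{equation}
consists of the tuples inducing zero maps $N'_i\cap C_i\to M_j/(N'_j+C_j)$. So the stratum is a vector bundle over the orbit, of total dimension $\nu-\eu{a,b}$. Every component of $\cG_C$ has dimension at least $\nu$. Consequently every point of $\cG_C$ lies in the closure of a stratum with $\eu{a,b}\le0$.

Apply this last statement to $A/C_0$ and its subrepresentations $N/C_0$ and $C/C_0$. We obtain a stratum $(a',b')$ with $\eu{a',b'}\le0$. Now vary the block $A/C_0$ of $M$, together with $N/C_0$, and keep the other blocks fixed. It follows that every neighborhood of $(M,N)$ in $\cG_C$ contains a point $(M',N')$ of the stratum
\[
a=a'+t-p,\qquad b=b'+\tau t,
\]
such that $C_0\subset N'\subset A$ are subrepresentations of $M'$. By (R1),
\[
-\eu{a,b}=-\eu{a',b'}+\eu{p,b'}+\eu{t,a-b}-1\ge\kappa-1 .
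\]
The hypothesis implies that $\cG_C$ has dimension $\nu$ at $(M,N)$. Thus $\eu{a,b}\ge0$, and $\kappa\le1$.

Suppose that the local ring of the fiber is a domain and that $\kappa=1$, so that $\eu{a,b}=0$. The local ring of $\cG_C$ at $(M,N)$ is a complete intersection, and the coordinates of $R_C$ at $M$ form a regular sequence in it. The quotient by this sequence is a domain, hence so is the ring itself. Choose $(M',N')$ in an integral neighborhood of $(M,N)$. Its stratum has dimension $\nu$, so it is open in that neighborhood. Therefore every tangent vector to $\cG_C$ at $(M',N')$ induces the zero map $N'\cap C\to M'/(N'+C)$.

On the other hand $\eu{t-p,\tau t}<0$, so $[C_0,M'/A]^1\ne0$, and hence $[N'\cap C,M'/(N'+C)]^1\ne0$. As $\eu{a,b}=0$, there is a non-zero homomorphism $\varphi:N'\cap C\to M'/(N'+C)$. Lift it to a graded linear map $N'\to M'/N'$. The commutator of the lift with the arrows lies in the image of \eqref{linear}, so a first order change of $M'$ within $R_C$ cancels it. This gives a tangent vector inducing $\varphi$, a contradiction.
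\end{proof}

\section{Admissible representations}\label{adm}

In this section $U$ is a non-projective indecomposable with $u\le e$ and $[X_U,Y]^1=0$. We put $y=f-\tau u$, which may have negative entries. For every $V$,
\begin{equation}\label{y}
\eu{V,y}=\eu{V,f}+\eu{U,V}.
\end{equation}

\begin{lemma}\label{fit}
$U$ is admissible if and only if $\eu{V,y}\ge0$ for all $V\subset X$.
\end{lemma}
\begin{proof}
By \eqref{scho} we only have to show that these inequalities force $y\ge0$. Otherwise choose $i$ with $y_i<0$ such that $y_j\ge0$ for all other $j$ reachable from $i$. The indecomposable projective $P_i$ has $\eu{P_i,y}=y_i<0$, while $\eu{P,y}\ge0$ for all $P\subsetneq P_i$. Looking at kernel and image, we see that there is no non-zero map $P_i\to X$. Thus $e_i=u_i=0$ and $f_i\ge1$. Now $\eu{P_i,U}=0$, and \eqref{dynkin} gives $y_i=f_i+\eu{U,P_i}\ge0$, a contradiction.
\end{proof}

\begin{lemma}\label{subs}
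If $U$ is admissible and $D\subset\tau U$, then
\[
\ext(e,f-\dv D)=0=\ext(e-u,f-\dv D).
\]
\end{lemma}
\begin{proof}
Let $V$ be an indecomposable subrepresentation of $X$ or of $X_U$. Then $\eu{V,f}\ge0$, and we must show that $\eu{V,f-\dv D}\ge0$. This is clear if $[V,\tau U]=0$, so assume the contrary. By (R2), $[V,\tau U]^1=0=[V,U]^1$. If $V\subset X$, then
$\eu{V,f-\dv D}=\eu{V,y}+\eu{V,\tau U/D}\ge0$.
If $V\subset X_U$, then $[V,U\oplus X_U/V]^1=0$. So $X$ has a subrepresentation of dimension vector $\dv V$, and the assertion for $X$ applies.
\end{proof}

\begin{lemma}\label{shrink}
Assume that $[U,Y]^1=0$ and that $\eu{S_0,y}<0$ for some $S_0\subset U$. Then there is an exact sequence
\[
0\to S\to S_1\oplus\dots\oplus S_n\to U^m\to0,\qquad \eu{S,f}<m,
\]
in which each $S_j$ is an indecomposable proper subrepresentation of $U$ with $[U/S_j,Y]^1=0$.
\end{lemma}
\begin{proof}
Consider inclusions $S\subset U^r$ with $\eu{S,y}<0$ and $F=U^r/S\in{}^\perp U$. The universal map $S_0\to U^{[S_0,U]}$ is one. Choose one with $\dim F$ minimal, and then with $r$ minimal.

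We claim that $[F,Y]^1=0$. If not, let $V\subset F$ be minimal with $[V,Y]^1\ne0$. It is indecomposable, and $\eu{V,f}<0$ by \eqref{scho}. There is no non-zero map $V\to U$, because $[\,\cdot\,,Y]^1$ would vanish on its kernel and on its image. Also $[V,U]^1\le[F,U]^1=0$. So $V\in{}^\perp U$, and \eqref{dynkin} and \eqref{y} give $\eu{V,y}\le0$. Replacing $S$ by the preimage of $V$ contradicts the minimality of $F$.

Let $F_1,\dots,F_n$ be the indecomposable summands of $F$. Each is generated by $U$ and lies in ${}^\perp U$, so $[U,F_j]=\eu{U,F_j}=1$ by \eqref{dynkin}. Hence $F_j=U/S_j$ with $S_j\subsetneq U$. Since $[S_j,U]=[U,U]=1$, the representation $S_j$ is indecomposable.

A non-zero map $U\to S$ would split off a common summand $U$ of $S$ and $U^r$. As $\eu{U,y}=\eu{U,f}+1>0$, this contradicts the minimality of $r$. So $U^r$ is a direct summand of $U\otimes\Hom(U,F)=U^n$. The kernel $\bigoplus S_j$ of $U^n\to F$ is then an extension of $U^m$ by $S$, where $m=n-r$. Finally $\eu{U,S}=-m$, so $\eu{S,f}<m$ by \eqref{y}.
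\end{proof}

\begin{lemma}\label{grow}
Assume that $\eu{S,y}\ge0$ for all $S\subset U$, but that $U$ is not admissible. Then there is a non-split sequence $0\to V\to U'\to U\to0$ with $U'$ indecomposable, such that
\begin{itemize}
\item[a)] $V$ embeds into both $X$ and $X_U$, and $\eu{V,f}=0$;
\item[b)] $\eu{V_1,y}\ge0$ for all $V_1\subsetneq V$;
\item[c)] $\dv U'\le e$ and $\ext(e-\dv U',f)=0$.
\end{itemize}
\end{lemma}
\begin{proof}
Among the subrepresentations $V$ of $X$ or $X_U$ with $\eu{V,y}<0$, choose one of minimal dimension. It exists by Lemma \ref{fit}. It is indecomposable and satisfies b), so $\eu{\,\cdot\,,y}$ is negative on all its non-zero quotients. Hence $[V,U]=0$, and every non-zero map from $V$ to $X$ or $X_U$ is injective.

Since $[V,Y]^1=0$, we have $\eu{V,f}\ge0$, and so $\eu{U,V}<0$ by \eqref{y}. By (R2), $[U,V]=0=[V,U]^1$. Thus $\eu{V,U}=0$, and \eqref{dynkin} forces $\eu{U,V}=-1$ and $\eu{V,f}=0$. The number $\eu{V,X}=\eu{V,X_U}$ is positive, because $V$ embeds into one of these rigid representations. So $V$ embeds into both.

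There are no non-zero maps between $U$ and $V$, so the non-split extension $U'$ has only scalar endomorphisms. From $[V,Y]=\eu{V,f}=0$ we get $[X_U/V,Y]^1=0$, which proves c).
\end{proof}

The last lemma is needed only for Theorem B. Given $M$, call $U$ \emph{critical} if, besides the assumptions of this section,
\[
[U,X]=0=[U,Y]^1\qquad\text{and}\qquad\delta(U)\ge1 .
\]
In view of the two equalities, the inequality is equivalent to $[U,M]>[U,X\oplus Y]$.

\begin{lemma}\label{split}
Let $U$ be critical, and let $0\ne S\subsetneq U$ satisfy $[S,X]=0=[U/S,Y]^1$. Then $S\oplus U/S$ has a critical summand $U'$. If $U$ is admissible, so is $U'$.
\end{lemma}
\begin{proof}
By subadditivity, $S\oplus U/S=U'\oplus R$ with $U'$ indecomposable and $\delta(U')\ge1$. Both $[\,\cdot\,,X]$ and $[\,\cdot\,,Y]^1$ vanish on $U'\oplus R$. If $U'$ were projective, we would have $\delta(U')=[U',X]=0$. The representation $X_U\oplus R$ shows that $[X_{U'},Y]^1=0$. For $V\subset X$ we have $\eu{V,f-\tau u'}=\eu{V,y}-\eu{R,V}\ge\eu{V,y}$, so Lemma \ref{fit} gives the last assertion.
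\end{proof}

\section{The flat locus: proof of Theorem A}\label{secA}

\subsection{The complement of the flat locus}

\begin{proposition}\label{find}
Let $N\in\Gr_e(M)$ satisfy $[N,Y]^1=0$ and $\rho(N)>0$. Then there is an admissible $U$ with $\rho(U)>0$ and $[U,Y_U]^1=0$, such that $N$ has a subrepresentation of dimension vector $u$.
\end{proposition}
\begin{proof}
Consider the indecomposables $U$ such that $\rho(U)>0$, the representation $N$ has a subrepresentation of dimension vector $u$, and $\ext(e-u,f)=0$. Some direct summand of $N$ is among them. All of them are non-projective, and satisfy $[U,Y]^1=\ext(u,f)\le[N,Y]^1=0$. Choose $U$ minimal for $\preceq$, and put $y=f-\tau u$.

Suppose that $\eu{S_0,y}<0$ for some $S_0\subset U$. Lemma \ref{shrink} and \eqref{mono} give $\rho(S_j)>0$ for some $j$. By (R3), $N$ has a subrepresentation of dimension vector $\dv S_j$. Also $[X_U\oplus U/S_j,Y]^1=0$. Since $S_j\prec U$, this contradicts the choice of $U$. So $\eu{S,y}\ge0$ for all $S\subset U$.

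Suppose that $U$ is not admissible, and take $V,U'$ from Lemma \ref{grow}. Then $\rho(U')\ge\rho(U)$ by \eqref{mono}. As $V\subset X_U$, every representation of dimension vector $e-u$ has a subrepresentation of dimension vector $\dv V$. So $N$ has one of dimension vector $\dv U'$. Since $U'\prec U$, this is again a contradiction. Thus $U$ is admissible, and $[U,Y_U]^1=0$ by \eqref{scho}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem A]
Let $M\notin U_{flat}$. By \eqref{stratum} there is $N\in\Gr_e(M)$ with $\rho(N)>0$. If $[N,Y]^1=0$, take $U$ from Proposition \ref{find}. As $N$ has a quotient of dimension vector $e-u$,
\[
[U,M]^1>[U,N]^1\ge[U,X_U]^1=[U,X_U\oplus Y_U]^1 .
\]
If $[N,Y]^1\ne0$, then after applying duality we may assume that $M$ has a quotient $L$ of dimension vector $f$ with $[X,L]^1\ne0$. Apply Proposition \ref{find} to the point $X$ of $\Gr_e(X\oplus L)$. We get an admissible $U$ with $[U,L]^1>0$ and $[U,Y_U]^1=0$, and with $[U,X_U]^1=0$ by (R3). Again $[U,M]^1>[U,X_U\oplus Y_U]^1$. In both cases the inequality attached to $U$ fails.
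\end{proof}

\subsection{Necessity of the inequalities}
We treat Theorems A and B together.

\begin{proposition}\label{nec}
Let $U$ be admissible.
\begin{itemize}
\item[(A)] If $M\in U_{flat}$, then $[U,M]\le[U,X_U\oplus Y_U]$.
\item[(B)] If $M\in U_{flat,irr}$, then $[U,M]\le[U,X\oplus Y]$.
\end{itemize}
\end{proposition}
\begin{proof}
Put $Z_U=X_U\oplus Y_U$ in case (A) and $Z_U=X\oplus Y$ in case (B). Call $U$ \emph{bad} if it is admissible and $[U,M]>[U,Z_U]$. Suppose that $U$ is bad of minimal dimension, and put $y=f-\tau u$. We construct data contradicting Proposition \ref{local}.

If $\beta:M\to\tau U$ has image $D$, then $\ker\beta$ contains a point of $\Gr_e(M)$ by Lemma \ref{subs}. Lemma \ref{vanish} therefore gives
\begin{equation}\label{image}
[X,D]^1=0 .
\end{equation}

\emph{Step 1: $[U,X]=0=[U,Y]^1$.}
Let $S$ be the intersection of the kernels of all maps $U\to X$, and suppose $S\ne U$. Then $\tau U/\tau S$ embeds into a power of $\tau X$. By \eqref{image}, every map $M\to\tau U$ lands in $\tau S$. Hence
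\[
[S,M]^1=[U,M]^1>[U,Z_U]^1\ge[S,Z_U]^1 .
\]
Choose an indecomposable summand $S_1$ of $S$ with $[S_1,M]^1>[S_1,Z_U]^1$. It is non-projective, and we show that it is bad.

Lemma \ref{subs} gives $[X,Y_{S_1}]^1=0$. For admissibility it remains to check $\eu{e-s_1,W}\ge0$ for each indecomposable quotient $W$ of $Y$, where $s_1=\dv S_1$. This is clear if $[S_1,W]=0$. Otherwise $[U,W]\ne0$, because $[U/S,W]^1=0$. Then $[U,W]^1=0$, hence $[S/S_1,W]^1=0$ and $[U/S_1,W]^1=0$. So
\[
\eu{e-s_1,W}=\eu{e-u,W}+\eu{U/S_1,W}\ge0 .
\]

We also need $[S_1,Z_{S_1}]^1\le[S_1,Z_U]^1$, which is trivial in case (B). In case (A), the equality $[S_1,U/S_1]^1=0$ gives $[S_1,X_{S_1}]^1\le[S_1,X_U]^1$. For $S'\subset S_1$ we have $[U/S_1,S']=0$, and so
$\eu{S',f-\tau s_1}=\eu{S',y}-\eu{U/S_1,S'}\ge\eu{S',y}$.
By \eqref{scho}, $[S_1,Y_{S_1}]^1\le[S_1,Y_U]^1$.

Thus $S_1$ is bad, which is impossible, and so $[U,X]=0$. Dually, $[U,Y]^1\ne0$ would give a bad $U_1$ such that $\tau U_1$ is a proper quotient of $\tau U$. Then $U_1$ would be a proper quotient of $U$, which is impossible as well.

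\smallskip
\emph{Step 2: a subrepresentation of dimension vector $u$.}
Put $h=[U,M]$ and $\lambda=[U,Z_U]<h$. Let $B$ be the direct sum of $h+1$ copies of each indecomposable in $U^\perp$ which embeds into $X$. We claim that $A_U(M)\oplus B$ has a subrepresentation $U_0$ of dimension vector $u$.

Let $G$ be the rigid representation with the dimension vector of $A_U(M)\oplus B$. By \eqref{reject}, $[U,G]^1=0$ and $[U,G]=h$. As in \cite[Section 4]{CFR2}, we use evaluation maps. For $R=G$ and $R=Z:=Z_U$, let $K_R$ and $C_R$ be the kernel and image of $U\otimes\Hom(U,R)\to R$. Then $[U,C_R]^1=0$, and $K_R$ is an object of $U^\perp$, projective in this category by (R1). Moreover $G/C_G\in U^\perp$, and
\[
\dv G-u=(h-\lambda-1)u+\dv C_Z+\dv G/C_G+(\dv K_Z-\dv K_G).
\]
If $[S,K_G]\le[S,K_Z]$ for all indecomposable projectives $S$ of $U^\perp$, then the last bracket is the dimension vector of an object of $U^\perp$. In that case $\ext(u,\dv G-u)=0$, which proves the claim.

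Otherwise view $K_G$ and $K_Z$ as projective representations of the quiver in (R4). Choose a vertex at which $K_G$ has larger dimension than $K_Z$, while this holds at none of its predecessors. The corresponding projective $S$ is then a summand of $K_G$, and $[S,K_G]>[S,K_Z]$. Since $S\subset U^h$ and $\eu{U,S}=0$, formula \eqref{dynkin} gives $[S,U]=1$. So $S\subsetneq U$. The quotient $F=U/S$ lies in ${}^\perp U$ and has $[U,F]=1$, so it is indecomposable and non-projective. We show that $F$ is bad.

First, $[F,R]=[F,C_R]=[F,K_R]^1=[S,K_R]$ for $R=G,Z$. As $[F,B]=0$,
\begin{equation}\label{F}
[F,M]\ge[F,A_U(M)\oplus B]\ge[F,G]>[F,Z_U].
\end{equation}
Next, $[K_G,G/C_G]\le[C_G,G/C_G]^1=0$ because $G$ is rigid. Thus
\[
[S,A_U(M)\oplus B]=\eu{S,G}=[S,C_G]=h-[S,K_G]\le h,
\]
and so $[S,B]=0$. The image of any map $S\to X$ lies in $U^\perp$, by Step 1. Hence $[S,X]=0$. For $V\subset X$ we get $\eu{V,f-\dv\tau F}=\eu{V,y}-\eu{S,V}\ge0$. Also $[X_U\oplus S,Y]^1=0$, by Step 1. So $F$ is admissible by Lemma \ref{fit}.

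Finally, $[F,Z_F]\le[F,Z_U]$. Indeed, $[F,X_F]\le[F,X_U\oplus S]=[F,X_U]$. For a quotient $F'$ of $F$ we have $[S,F']^1=0$, so
$\eu{F',f-\dv\tau F}=\eu{F',y}-\eu{S,F'}\le\eu{F',y}$.
By (R3), $[F,Y_F]\le[F,Y_U]$. Now \eqref{F} shows that $F$ is bad. This contradiction proves the claim.

\smallskip
\emph{Step 3: a quotient $\tau T$.}
We have $h':=[M,\tau U]=[U,M]^1>0$. Let $D$ be the image of a general map $M\to\tau U$; there are only finitely many possible isomorphism types. The maps with image isomorphic to $D$ form a set of dimension $[M,D]+[D,\tau U]-[D,D]$, so this number equals $h'$. Since $[D,\tau U]=-\eu{u,D}$, we obtain
\begin{equation}\label{count}
\delta(\tau^{-1}D)=[M,D]-\eu{e,D}=[D,D]+h'-\eu{e-u,D}.
\end{equation}

In case (A), $h'>[U,X_U]^1=[X_U,\tau U]\ge\eu{e-u,D}$. So $\delta(\tau^{-1}D)$ exceeds the number of indecomposable summands of $D$.

In case (B), $U$ is critical, so $h'\ge1-\eu{u,e}=\eu{e-u,\tau u}$. Let $P$ and $S\ne0$ be the kernel and image of $\tau^{-1}D\to U$. By \eqref{image}, $[S,X]=0$. Choose $\bar S$ minimal with $S\subset\bar S\subset U$ and $[U/\bar S,Y]^1=0$. The kernel of any map $\bar S\to X$ has the same properties, so $[\bar S,X]=0$. By Lemma \ref{split} and the minimality of $U$, we have $\bar S=U$. Since $[X_U,Y]^1=0$, it follows that $[U/S,X_U]=0$. Therefore
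\[
h'-\eu{e-u,D}\ge\eu{e-u,\tau U/D}=\eu{P,e-u}-\eu{U/S,e-u}\ge0,
\]
and \eqref{count} is positive.

Thus $D$ has an indecomposable summand $W=\tau T$ with $\delta(T)\ge2$ in case (A), and with $\delta(T)\ge1$ in case (B). Fix a surjection $M\to W$, with kernel $H$. As $W\subset\tau U$, we have $A_U(M)\subset A_T(M)\subset H$.

\smallskip
\emph{Step 4: the contradiction.}
Let $J\subset H$ be the projection of $U_0$ to $M$, and let $z=\dv(U_0\cap B)$. Then
\[
\dv H/J=(e-u+z)+(f-\dv W).
\]
Since $U_0\cap B$ embeds into a power of $X$, Lemma \ref{subs} gives $\ext(e-u+z,f-\dv W)=0$. So there is $N\in\Gr_e(M)$ with $J\subset N\subset H$, and then $U_0\subset N\oplus B$.

The points $N^+$ of $\Gr_{e+\dv B}(M\oplus B)$ which project onto $B$ form an open subscheme. It parametrizes pairs consisting of $N'\in\Gr_e(M)$ and a homomorphism $B\to M/N'$. By Lemma \ref{vanish} it is a vector bundle of rank $\eu{B,f}$ over $\Gr_e(M)$. So it has dimension $\eu{e+\dv B,f}$, and in case (B) it is integral by Lemma \ref{degree}.

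The map $T\to U$ has projective kernel. By (R3), $U_0$ contains a subrepresentation $C_0$ with the dimension vector of its image. Apply Proposition \ref{local} to the point $N\oplus B$, with this $C_0$ and with
\[
C=A_T(M)\oplus B,\qquad A=H\oplus B .
\]
As $[T,B]^1=[B,W]\le[U,B]^1=0$, formula \eqref{reject} gives $\kappa=\delta(T)+\eu{T,B}\ge\delta(T)$. Hence $\delta(T)\le1$ in case (A) and $\delta(T)\le0$ in case (B), contrary to Step 3.
\end{proof}

This completes the proof of Theorem A.

\section{The flat irreducible locus: proof of Theorem B}\label{secB}

Necessity is Proposition \ref{nec}(B). Assume that $M$ satisfies the inequalities of Theorem B.

We first show that $M\in U_{flat}$. For admissible $U$, (R3) gives
\[
[U,X]\le[U,U\oplus X_U]=1+[U,X_U],\qquad [U,Y]\le[U,Y_U\oplus\tau U]=[U,Y_U].
\]
By \cite[Theorem 2.4]{Bo}, if $K$ degenerates to $K'$, if $U\subset K'$ and if $[U,K]=[U,K']$, then $U$ embeds into $K$. So equality in the first estimate gives $U\subset X$. Dually, equality in the second makes $\tau U$ a quotient of $Y$. Both together contradict $[X,Y]^1=0$. Thus $[U,X\oplus Y]\le[U,X_U\oplus Y_U]$, and Theorem A applies.

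Let $\cF$ be the class of all $R$ with $[R,M/N']^1=0$ for every $N'\in\Gr_e(M)$. It is closed under subrepresentations and extensions, so it is the torsion-free class of a torsion pair $(\cT,\cF)$. It contains the projectives and, by Lemma \ref{vanish}, also $X$. Its members satisfy $[R,Y]^1=0$ by semicontinuity. We will show that a general point $N$ of any component of $\Gr_e(M)$ lies in $\cF$. Lemma \ref{degree}a) then implies that there is only one component.

Suppose that the torsion part $C$ of $N$ is non-zero. The kernel of the restriction map
\[
\Hom(N,M)/\Hom(N,N)\to\Hom(C,M)/\Hom(C,N)
\]
embeds into $\Hom(N/C,M/N)$, which has dimension $\eu{N/C,f}$. Hence $\rho(C)\ge\rho(N)=0$, and $\delta(C)\ge[C,N]\ge1$. Take an indecomposable summand $U$ of $C$ with $\delta(U)\ge1$. Since $[\,\cdot\,,Y]^1$ vanishes on $N/C$ and, by Lemma \ref{vanish}, on $C$, it vanishes on $U$ and on $N/U$. So $U$ is critical.

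Put $\theta(T)=\eu{T,e-f}$, and note that $\theta(T)\le0$ whenever $[T,X]=0=[T,Y]^1$. Among the critical $U\in\cT$ choose one with $\theta(U)$ maximal, and then with $\dim U$ minimal. Put $y=f-\tau u$.

Suppose that $\eu{S_0,y}<0$ for some $S_0\subset U$, and apply Lemma \ref{shrink}. Choose $L=M/N'$ with $[U,L]^1\ne0$. Then
\[
\textstyle\sum_j[S_j,L]^1\ge m[U,L]^1-\eu{S,f}>0 .
\]
So some $S_j$ has a non-zero torsion part $S'$, and $[U/S',Y]^1=0$. Lemma \ref{split} gives a critical summand $U'\in\cT$ of $S'\oplus U/S'$. It has $\theta(U')\ge\theta(U)$ and smaller dimension, a contradiction.

By the assumption on $M$, the critical representation $U$ is not admissible. So Lemma \ref{grow} gives a sequence $0\to V\to U'\to U\to0$. Here
\[
\delta(U')\ge\delta(U),\qquad [U',Y]^1=0,\qquad \theta(U')=\theta(U)+[V,X]>\theta(U).
\]
To reach a contradiction it suffices to show that $U'\in\cT$, for then $U'$ is critical.

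Let $R\in\cF$ be a non-zero quotient of $U'$, and let $R_1\subset R$ be the image of $V$. Since $V\in\cF$ and $\eu{V,f}=0$, we have $[R_1,M/N']\le[V,M/N']=0$ for all $N'$. Hence $R/R_1\in\cF$. It is a quotient of $U$, so it vanishes. Thus $R=V/V_1$ with $V_1\subsetneq V$, and $\eu{R,f}=0=\eu{V_1,f}$. Now $\eu{U,V_1}=\eu{V_1,y}\ge0$ and $[U,V_1]=0$, so $[U,V_1]^1=0$. The kernel of $U'\to R$ is an extension of $U$ by $V_1$. It therefore splits, and so does $U'\to U$. This contradiction proves Theorem B.\qed

\section{Rank conditions: proof of Theorem C}\label{secC}

Let $Q$ be the quiver $1\to\dots\to n$. The non-projective indecomposables are the $U_{i,j-1}$ with $i<j$, and
\[
\tau U_{i,j-1}=U_{i+1,j},\qquad [U_{i,j-1},M]=\dim M_i-r_{i,j}(M),\qquad r_{i,j}(E_a)=\min(a_i,\dots,a_j).
\]
Substituting these into Theorems A and B gives Theorem C.\qed

\smallskip
Admissibility is also easy to read off here. By \eqref{scho}, $\ext(a,b)=0$ if and only if
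\[
b_p\ge b_q\quad\text{for all }p<q\text{ with }\min(a_p,\dots,a_{q-1})>a_q .
\]

\begin{example}\rm
Let $n=3$, $d=(1,3,3)$ and $e=(1,1,1)$, so that $\eu{e,f}=0$. The fiber is a point if $r_{1,3}=1$, and has positive dimension otherwise. Accordingly, $U_{1,1}$ and $U_{1,2}$ are admissible and give $r_{1,2},r_{1,3}\ge1$. The representation $U=U_{2,2}$ satisfies $u\le e$ and $\tau u\le f$, but $[X_U,Y]^1\ne0$. In either theorem it would give the inequality $r_{2,3}\ge2$, which does not hold on all of $U_{flat,irr}$.
\end{example}

\begin{remark}\rm
For the Kronecker quiver and $e=f=(1,1)$, no finite system of inequalities $[U,M]\le c_U$ defines the flat locus. Let $K_\lambda$, $\lambda\in\mathbb P^1$, be the indecomposables of dimension vector $(1,1)$. The fiber over $K_\lambda\oplus K_\mu$ consists of two points if $\lambda\ne\mu$, and is a projective line if $\lambda=\mu$. For a fixed $U$, however, $[U,K_\lambda]$ is constant outside a finite set of $\lambda$.
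\end{remark}

\end{document}
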